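# Optimal Rates for Linear Optimization Methods over Strongly Convex Sets in General Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

Garber and Hazan showed that the Frank-Wolfe method converges at rate $1/t^2$ when the objective is smooth and strongly convex and the feasible set is strongly convex, all with respect to an arbitrary norm. The rate $1/t^4$ was recently obtained, by other methods, for strongly convex objectives in the Euclidean norm.

In this paper we return to general norms. We prove that in every norm, $t$ linear optimization steps suffice for error $O(1/t^3)$, without strong convexity of the objective and without dependence on the dimension. For $\ell_p$, Schatten and group norms with $p\in(1,2]$ the rate improves to $1/t^{5-2/p}$. We show that all these rates are optimal up to absolute constants, even for randomized methods. We also determine the optimal error under the original assumptions of Garber and Hazan as a function of all the parameters.

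## 1. Introduction

The Frank-Wolfe (FW) method [5] minimizes a smooth convex function over a convex set while accessing the set only through linear optimization. On general sets its rate is $1/t$, and no method with this access does better [11, 12]. Garber and Hazan [6] proved that curvature helps: if both the objective and the set are strongly convex, FW converges at rate $1/t^2$.

Their theorem holds in any norm, and this matters for their examples, which are balls of $\ell_p$, Schatten and group norms. Measured in the Euclidean norm, the curvature of these sets deteriorates polynomially with the dimension. The recent $1/t^4$ rates [7, 19] are Euclidean, and they require a strongly convex objective. This leaves a basic question. What is the best dimension-free rate over a strongly convex set, in the norm in which the problem is posed?

We answer this question for the worst-case norm and for all the norms studied in [6]. For smooth convex objectives, the optimal exponent moves from $3$ to $4$ as the norm becomes smoother. In particular, the $1/t^2$ bound can be improved by a factor of $t$ in every normed space, while strong convexity of the objective is dropped altogether.

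Our rates count linear optimization steps. The algorithm is not vanilla FW, for which $1/t^2$ is tight [9]. It evaluates the objective outside the feasible set as well, and uses more gradients than linear optimization steps. For the norms of [6] and a globally smooth objective, it reaches error $\epsilon$ with $\tilde O(1/\sqrt\epsilon)$ gradients.

### 1.1 Related Work

Levitin and Polyak [13] proved a linear rate over strongly convex sets when the gradient is bounded away from zero. Without this assumption, Abernethy, Lai, Levy and Wang [1] obtained the rate $1/t^2$ for smooth convex objectives over sets whose squared gauge is strongly convex. Molinaro [15] showed that this covers strongly convex bodies with the origin in their interior.

The closest results are Euclidean. Write $\beta$ and $\kappa$ for the smoothness and condition number of the objective, and $\alpha$ and $D$ for the strong convexity and diameter of the set. Grimmer and Liu [7] proved a lower bound of order $\beta/(\alpha^2t^4)$ for deterministic methods and matched it when $\kappa=1$. Pokutta extended the lower bound to randomized methods [18] and to sets of prescribed diameter [19]. In [19] he also proved, for large $t$, an upper bound of order $(\alpha D)^{-12}\kappa^{3/2}\beta/(\alpha^2t^4)$. The Euclidean case of our main theorem removes the first two factors.

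| Reference | Norm | Objective | Error |
|---|---|---|---|
| [6] | any | strongly convex | $O(\kappa\beta/(\alpha^2t^2))$ |
| [1, 15] | any | convex | $O(1/t^2)$ |
| [7] | Euclidean | $\kappa=1$ | $\Theta(\beta/(\alpha^2t^4))$ |
| [19] | Euclidean | strongly convex | $\Theta_{\kappa,\alpha D}(\beta/(\alpha^2t^4))$ |
| this paper | any | convex | $\Theta(\beta/(\alpha^2t^3))$ |
| this paper | $\ell_p$, Schatten, group | convex | $\Theta(\beta/(\alpha^2t^{5-2/p}))$ |
| this paper | any | strongly convex | $\Theta(\min\{t,\kappa\}\beta/(\alpha^2t^4))$ |

*Table 1: Worst-case error after $t$ linear optimization steps, for smooth objectives over strongly convex sets.*

We use several known ideas. Our basic routine is Lan's primal-dual averaging conditional gradient method [12], with shifted weights and an added line search. Its analysis combines Nesterov's estimate sequences [17] with the stability of follow-the-leader on curved sets [10], and treats Hölder smoothness as inexact smoothness, following [3]. Our hard sets are rounded versions of the simplex example of [11, 12]. Their construction adapts the locally smoothed chains of Guzmán and Nemirovski [8], with randomly hidden directions as in [4].

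## 2. Preliminaries

### 2.1 Smoothness and Strong Convexity

Let $\mathbf E$ be a finite-dimensional space with norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. A convex function $f:\mathbf E\to\mathbb R$ is *$\beta$-smooth* and *$\mu$-strongly convex* over a set if it is differentiable there and, for all $x,y$ in the set,
$$\tfrac\mu2\|y-x\|^2\le f(y)-f(x)-\nabla f(x)\cdot(y-x)\le\tfrac\beta2\|y-x\|^2 .$$
We allow $\mu=0$ and write $\kappa=\beta/\mu\in[1,\infty]$.

**Definition 1 (strongly convex set).** A set $\mathcal K$ is *$\alpha$-strongly convex* if, for all $x,y\in\mathcal K$ and $\gamma\in[0,1]$, it contains the ball of radius $\frac\alpha2\gamma(1-\gamma)\|x-y\|^2$ around $\gamma x+(1-\gamma)y$.

**Definition 2 (smooth norm).** For $p\in[1,2]$ and $S\ge1$, the norm is *$(p,S)$-smooth* if, for all $x,h\in\mathbf E$,
$$\|x+h\|^p+\|x-h\|^p\le2\|x\|^p+2S^p\|h\|^p .$$

Every norm is $(1,1)$-smooth, by the triangle inequality.

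Throughout, $\mathcal K$ is nonempty, compact and $\alpha$-strongly convex, with diameter at most $D$. The objective $f$ is convex on $\mathbf E$ and $\beta$-smooth over $\mathcal K$. We fix a minimizer $x^*$ of $f$ over $\mathcal K$ and put $f^*=f(x^*)$. The oracle $\mathcal O_{\mathcal K}(g)$ returns a minimizer of $g\cdot x$ over $\mathcal K$. The following facts are standard.

**Lemma 1.** *If $v$ minimizes $g\cdot x$ over $\mathcal K$, then $g\cdot(x-v)\ge\frac\alpha2\|g\|_*\|x-v\|^2$ for all $x\in\mathcal K$. The diameter of $\mathcal K$ is at most $2/\alpha$.*

*Proof.* Comparing $v$ with the best point of the ball around $\gamma x+(1-\gamma)v$ gives
$$\gamma\, g\cdot(x-v)\ge\tfrac\alpha2\gamma(1-\gamma)\|g\|_*\|x-v\|^2 .$$
Divide by $\gamma$ and let $\gamma\to0$. For the second claim, let $x,v$ attain the diameter, and choose $\|g\|_*=1$ with $g\cdot(x-v)=\|x-v\|$. Then $v$ minimizes $g$ over $\mathcal K$, and the first claim applies. ∎

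A *$\zeta$-tangent* of a convex function $F$ at $z$ is an affine function $a$ with $a\le F$ on $\mathbf E$ and $a(z)\ge F(z)-\zeta$. A *tangent* is a $0$-tangent.

### 2.2 The Algorithm

The basic routine takes a convex function $F:\mathbf E\to\mathbb R$, a starting point $x_0\in\mathcal K$, an *anchor* $c\in\mathcal K$, and a number $N$ of oracle calls.

> **Algorithm 1:** $\mathrm{Run}(F,x_0,c,N)$
>
> Put $A_t=N^2+t(t+1)/2$, $\ \tau_t=(t+1)/A_{t+1}$ and $M_0=0$. For $t=0,\dots,N-1$:
> 1. Let $\phi_t(y)=(1-\tau_t)y+\tau_tv_t$ if $t\ge1$, and $\phi_0(y)=y$.
> 2. Let $y_t$ minimize $F(\phi_t(y))$ over the segment $[x_t,c]$, and put $z_t=\phi_t(y_t)$.
> 3. Take a tangent $a_t$ of $F$ at $z_t$ with $a_t(y_t)\le\min\{a_t(x_t),a_t(c)\}$.
> 4. Set $M_{t+1}=M_t+(t+1)a_t$ and $v_{t+1}=\mathcal O_{\mathcal K}(\nabla M_{t+1})$.
> 5. Set $x_{t+1}=y_t+\tau_t(v_{t+1}-y_t)$, with $2\tau_0$ in place of $\tau_0$ when $t=0$.
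>
> Return the point with the least value of $F$ among $x_0,y_0,x_1,\dots,x_N$.

The tangent in step 3 exists by the optimality condition for step 2. All the points lie in $\mathcal K$, since $2\tau_0\le1$ and $\tau_t\le1/N$.

The main algorithm first computes an anchor and then uses it to decrease $f$. Put
$$b=3-\frac2p,\qquad R_j=\frac2\alpha\Big(\frac45\Big)^{j/p},\qquad n_j=\Big(\frac{10^4S^2}{\alpha R_j}\Big)^{1/b}.$$

> **Algorithm 2**
>
> Obtain $x'\in\mathcal K$ from one oracle call. Set $x=\mathcal O_{\mathcal K}(\nabla f(x'))$ and $\Delta=2\beta/\alpha^2$. Repeat the following round:
> 1. Set $\nu=\big(10^6S^2\beta/(\alpha^2\Delta)\big)^{1/(2+b)}$ and $J=\min\{j\ge0:n_j\ge\nu\}$.
> 2. Set $\eta=\Delta/(4J+4)$, $\ \ell_j=f(x)-\Delta/2+j\eta$ and $c_0=x$.
> 3. For $j=0,\dots,J-1$, set $c_{j+1}=\mathrm{Run}(F_j,c_j,c_j,\lceil n_j\rceil)$, where
> $$F_j(z)=\min_{u\in\mathbf E}\Big\{\frac{(f(u)-\ell_j)_+}{\eta}+\frac{\|z-u\|^p}{R_j^p}\Big\}.$$
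> 4. Set $x\leftarrow\mathrm{Run}(f,x,c_J,\lceil\nu\rceil)$ and $\Delta\leftarrow\frac{15}{16}\Delta$.

Each $F_j$ is convex and nonnegative, and evaluating it does not involve $\mathcal K$.

### 2.3 Our Results

For comparison we first recall the known bounds.

**Theorem 1 ([6, Theorems 1 and 2]).** *After $t$ iterations, FW has error at most $8\beta D^2/t$. If $\mu>0$, its error is also $O(\kappa\beta/(\alpha^2t^2))$.*

Here the diameter term of the second bound in [6] has been absorbed using Lemma 1. Constants in $O$, $\Omega$ and $\Theta$ are absolute unless stated otherwise. Our main result is the following.

**Theorem 2.** *Suppose the norm is $(p,S)$-smooth. After $t\ge2$ oracle calls, the current point $x\in\mathcal K$ of Algorithm 2 satisfies*
$$f(x)-f^*=O\Big(\frac{S^2\beta}{\alpha^2\,t^{5-2/p}}\Big).$$
*In particular, the error $O(\beta/(\alpha^2t^3))$ is attained in every norm.*

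To state optimality, consider randomized algorithms that know the norm, the function $f$ and the parameters, but access $\mathcal K$ only through $t$ oracle calls. The *minimax error* of a class of instances is the infimum of those $\epsilon$ for which some such algorithm, on every instance, returns a point of $\mathcal K$ with error at most $\epsilon$ with probability at least $2/3$. The dimension is unrestricted.

**Theorem 3.** *Let $p\in(1,2]$. Consider the $\ell_p$ norms, the Schatten $p$-norms, or the group norms with two exponents in $(1,2]$ of which the smaller is $p$. For all $\alpha,\beta,D>0$ and $t\ge\max\{2,1/(p-1)\}$, the minimax error for smooth convex objectives is*
$$\Theta\Big(\min\Big\{\frac{\beta D^2}{t},\ \frac{\beta}{\alpha^2t^{5-2/p}}\Big\}\Big).$$
*The lower bound holds even for sets of diameter at least $\min\{D/2,(p-1)/(24\alpha)\}$.*

**Theorem 4.** *For all $\alpha,\beta,D>0$, $\kappa\in[1,\infty]$ and $t\ge2$, the minimax error over all norms, for $\beta$-smooth and $(\beta/\kappa)$-strongly convex objectives, is*
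$$\Theta\Big(\min\Big\{\frac{\beta D^2}{t},\ \frac{\beta}{\alpha^2t^3},\ \frac{\kappa\beta}{\alpha^2t^4}\Big\}\Big).$$

All the upper bounds are attained by deterministic algorithms.

## 3. Proof of Theorem 2

We first describe the idea. By Lemma 1, an affine function grows quadratically over $\mathcal K$, at a rate proportional to its slope. This allows acceleration as long as the slope of $M_t$ stays large. The danger is that averaged gradients cancel. The line search toward the anchor prevents this, provided the anchor is within distance $R$ of a point with low objective value, and the resulting error is of order $\beta R/(\alpha t^2)$.

That low point need not be feasible. So we only have to bring the anchor close to a sublevel set of $f$ in $\mathbf E$, and the same routine achieves $R=O(S^2/(\alpha t^b))$.

**Lemma 2.** *Let $\ell\in\mathbb R$, $\varepsilon,R>0$ and $L,\delta\ge0$. Suppose that $\min_{\mathcal K}F\le\ell$, that $F(x_0)\le\ell+\varepsilon$, and that some $u\in\mathbf E$ has $F(u)\le\ell$ and $\|u-c\|\le R$. Suppose that steps 2 and 3 of Algorithm 1 supply, in any manner, points $y_t\in[x_t,c]$, $z_t=\phi_t(y_t)$ and affine functions $a_t\le F$ with*
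$$a_t(y_t)\le\min\{a_t(x_t),a_t(c)\},\tag{1}$$
$$F(w)\le a_t(w)+\tfrac L2\|w-z_t\|^2+\delta\quad\text{for all }w\in\mathcal K .\tag{2}$$
*If $N^2\ge12LR/(\alpha\varepsilon)$ and $12N\delta\le\varepsilon$, then one of $y_0,x_1,\dots,x_N$ has value at most $\ell+\frac34\varepsilon$.*

*Proof.* Shift and rescale so that $\ell=0$ and $\varepsilon=1$. Call a point *good* if its value is at most $3/4$. Put
$$W_t=\frac{t(t+1)}2,\qquad e_t=F(x_t)-a_t(y_t),\qquad E_t=\sum_{i=1}^{t-1}e_i .$$
By (1), $e_t\ge0$. Since $M_t\le W_tF$, we have $M_t(v_t)\le0$ and $M_t(u)\le0$. Comparing $M_t(c)$ with $M_t(u)$ gives
$$a_i(c)\ge\tfrac13\ \text{ for all }i<t\quad\Longrightarrow\quad\alpha\|\nabla M_t\|_*\ge\frac{\alpha W_t}{3R}\ge\frac{4LW_t}{N^2}.\tag{3}$$
We prove by induction on $1\le t\le N$ that if none of $y_0,x_1,\dots,x_{t-1}$ is good, then
$$A_tF(x_t)+N^2E_t\le N^2+M_t(v_t)+tA_t\delta .\tag{4}$$

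For $t=1$, (1) and (2) give $a_0(c)\ge a_0(y_0)\ge F(y_0)-\delta\ge1/3$. So $\alpha\|\nabla a_0\|_*\ge4L\tau_0$ by (3), and Lemma 1 yields
$$\tfrac L2\|x_1-y_0\|^2=2L\tau_0^2\|v_1-y_0\|^2\le\tau_0\big(a_0(y_0)-a_0(v_1)\big).$$
By (2), $F(x_1)\le(1-\tau_0)a_0(y_0)+\tau_0a_0(v_1)+\delta$. Multiplying by $A_1=N^2+1$ and using $a_0(y_0)\le F(x_0)\le1$ proves (4).

Now assume (4) for some $t$, and that $x_t$ is not good either. Since $M_t(v_t)\le0$ and $t\delta\le1/12$,
$$0\le N^2E_t\le N^2-\tfrac23A_t .\tag{5}$$
As $A_N>\frac32N^2$, this forces $t<N$. It also gives $E_t\le1/3$. Hence, for $1\le i<t$,
$$a_i(c)\ge a_i(y_i)=F(x_i)-e_i\ge\tfrac13 .$$
So (3) applies, and $4W_t\ge(t+1)^2$ gives $\alpha\|\nabla M_t\|_*\ge L(t+1)^2/A_{t+1}$. By Lemma 1,
$$\frac{L(t+1)^2}{2A_{t+1}}\|v_{t+1}-v_t\|^2\le M_t(v_{t+1})-M_t(v_t).$$
Since $x_{t+1}-z_t=\tau_t(v_{t+1}-v_t)$, inequality (2) now gives
$$\begin{aligned}A_{t+1}F(x_{t+1})&\le A_ta_t(y_t)+(t+1)a_t(v_{t+1})+M_t(v_{t+1})-M_t(v_t)+A_{t+1}\delta\\&\le A_tF(x_t)-N^2e_t+M_{t+1}(v_{t+1})-M_t(v_t)+A_{t+1}\delta .\end{aligned}$$
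Adding (4) completes the induction. If no point were good, (5) would hold at $t=N$, which is impossible. ∎

The next lemma is the only place where the smoothness of the norm enters.

**Lemma 3.** *If $a$ is a $\zeta$-tangent of $F_j$ at $z$, then for all $h$,*
$$F_j(z+h)\le a(z+h)+2(S\|h\|/R_j)^p+2\zeta .$$

*Proof.* Let $u$ attain the minimum in $F_j(z)$. Using the same $u$ at $z\pm h$, Definition 2 gives
$$F_j(z+h)+F_j(z-h)\le2F_j(z)+2(S\|h\|/R_j)^p .$$
Now use $F_j(z-h)\ge a(z-h)$ and $F_j(z)\le a(z)+\zeta$. ∎

*Proof of Theorem 2.* We show that $f(x)-f^*\le\Delta$ at the start of each round. Initially, smoothness and the choice of $x$ give
$$f(x)\le f(x')+\nabla f(x')\cdot(x^*-x')+\tfrac\beta2(2/\alpha)^2\le f^*+2\beta/\alpha^2 .$$
Fix a round. If $f^*>\ell_0$, the error is already below $\Delta/2$, and step 4 does not increase it. So assume $f^*\le\ell_0$.

*The anchor.* We claim that for each $j\le J$ there is $u_j\in\mathbf E$ with
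$$f(u_j)\le\ell_j,\qquad\|u_j-c_j\|\le R_j .\tag{6}$$
For $j=0$ take $u_0=x^*$. Assume (6) for some $j<J$. Then $F_j(x^*)=F_j(u_j)=0$ and $F_j(c_j)\le1$. Let $N=\lceil n_j\rceil$. By Lemma 3, the tangents used in this run satisfy
$$F_j(w)\le a_t(w)+4\Big(\frac{S\|w-z_t\|}{R_j}\Big)^p+\frac1{24N}.\tag{7}$$
The slack in (7), and in the constants below, is used in the appendix.

For $s\ge0$ and $\theta>0$ we have $s^p\le\theta^{p-2}s^2+\theta^p$. Taking $\theta^p=1/(96N)$ and noting that $2/p-1=2-b\le1$, we obtain (2) with
$$\delta=\frac1{12N},\qquad L=\frac{768\,S^2N^{2-b}}{R_j^2}.$$
Moreover $12LR_j/\alpha\le N^{2-b}n_j^b\le N^2$. Lemma 2, with $\ell=0$, $\varepsilon=1$ and $R=R_j$, therefore gives in particular $F_j(c_{j+1})\le4/5$. A point $u_{j+1}$ attaining the minimum in $F_j(c_{j+1})$ then satisfies $f(u_{j+1})\le\ell_j+\eta$ and $\|u_{j+1}-c_{j+1}\|\le R_{j+1}$. This proves (6).

*The decrease.* In step 4, apply Lemma 2 to $f$ with
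$$\ell=f(x)-\Delta/4\ge\ell_J,\qquad\varepsilon=\Delta/4,\qquad u=u_J,\qquad R=R_J,\qquad L=2\beta,\qquad\delta=\frac{\Delta}{48\lceil\nu\rceil}.$$
The run is long enough, because $n_J\ge\nu$ implies
$$\nu^2\ge\frac{10^6S^2\beta}{\alpha^2\Delta\,n_J^b}=\frac{100\beta R_J}{\alpha\Delta}\ge\frac{12LR}{\alpha\varepsilon}.$$
So $f(x)$ decreases by at least $\Delta/16$, as required.

*The number of calls.* We have $n_j\ge1$ and $\nu\ge1$. Since $pb\le4$, also $n_{j+1}/n_j\ge(5/4)^{1/4}$. As $n_j<\nu$ for $j<J$, a round makes $O(\nu)$ calls. From one round to the next, $\nu$ grows by a factor of at least $(16/15)^{1/4}$. Thus $t=O(\nu)$, where $\nu$ belongs to the current round. Rearranging gives $\Delta=O(S^2\beta/(\alpha^2t^{2+b}))$, and $2+b=5-2/p$. ∎

## 4. Extensions

### 4.1 Strongly Convex Objectives

When $\mu>0$, the current point can serve as its own anchor. If $x$ has error $h>0$, then $\|x-x^*\|\le\sqrt{2h/\mu}$. Put $B=288\kappa\beta/\alpha^2$. Lemma 2, with $\ell=f^*$, $\varepsilon=h$, $L=\beta$ and $\delta=0$, shows that $\mathrm{Run}(f,x,x,N)$ multiplies the error by at most $3/4$ whenever $h\ge B/N^4$.

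Initialize as in Algorithm 2, so that $h\le B$. For $k=1,2,\dots$, perform ten consecutive runs with $N=2^k$. Since $(3/4)^{10}<1/16$ and runs never increase the error, the error after stage $k$ is at most $B/16^k$. This takes $O(2^k)$ calls, so the rate is $O(\kappa\beta/(\alpha^2t^4))$. Together with Theorems 1 and 2, this proves the upper bound in Theorem 4.

### 4.2 Using Only Gradients of $f$

Neither exact line searches nor exact evaluations of $F_j$ are needed. The following theorem is proved in the appendix.

**Theorem 5.** *Suppose $f$ is $\beta$-smooth over $\mathbf E$ and is accessed only through values and gradients. Let $X=\beta/(\alpha^2\epsilon)\ge1$. Algorithm 2 can be implemented so that Theorem 2 still holds and error $\epsilon$ is reached with $\tilde O(X)$ evaluations. If $p>1$ and $\frac12\|\cdot\|^2$ is $\sigma$-strongly convex, then $\tilde O(\sqrt X)$ evaluations suffice. Here $\tilde O$ hides powers of $\log(2X)$ and constants depending on $p,S,\sigma$.*

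Strong convexity of $\frac12\|\cdot\|^2$ means that
$$\|\gamma w+(1-\gamma)w'\|^2\le\gamma\|w\|^2+(1-\gamma)\|w'\|^2-\sigma\gamma(1-\gamma)\|w-w'\|^2 .\tag{8}$$
Already on a Euclidean ball, $\Omega(\sqrt X)$ evaluations are necessary [16].

## 5. Lower Bounds

Let $n$ be the number of oracle calls, and let $|\cdot|$ be the Euclidean norm. We assume that $|x|\le\|x\|$ for all $x$, and that there are orthonormal vectors $e_0,\dots,e_m$ with $\|e_i\|=1$ such that:

- **(N1)** Inequality (8) holds with some $\sigma\in[1/(2n),1]$.
- **(N2)** For some $\rho\in[(2n)^{-1/2},1]$, every sum of $n$ distinct $e_i$ has dual norm at most $1/\rho$.
- **(N3)** For some finite $q$, $\sum_i|y\cdot e_i|^q\le n\|y\|_*^q$ for all $y$.

**Proposition 1.** *Let $f(x)=\frac\beta2|x|^2$, which is $\beta$-smooth. If $m$ is large enough in terms of $n$ and $q$, the minimax error with $n$ calls is*
$$\Omega\Big(\min\Big\{\frac{\beta D^2}{n},\ \frac{\beta\rho^2}{\alpha^2n^3}\Big\}\Big),$$
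*even over sets of diameter at least $D'=\min\{D/2,\sigma/(12\alpha)\}$.*

We round a simplex so that it becomes strongly convex, yet reveals only one new vertex per call. The rounding uses the entropy of a geometrically delayed distribution. The delay keeps the oracle's answers local without costing a logarithm.

### 5.1 A Rounded Simplex

Let $u_1,\dots,u_n$ be distinct vectors among $e_1,\dots,e_m$, and let $u_{n+1}=0$. For a probability vector $\lambda$ on $\{1,\dots,n+1\}$, extended by zeros, define
$$\iota(\lambda)=\sum_ii\lambda_i,\qquad\pi_j=\sum_{i\le j}2^{i-j-1}\lambda_i\quad(j\ge1),\qquad H(\lambda)=-\sum_{j\ge1}\pi_j\log_2\pi_j .$$
Then $\pi$ is a probability distribution with mean $\iota(\lambda)+1$. Gibbs' inequality against the distribution $2^{-j}$ gives $H(\lambda)\le\iota(\lambda)+1$. Put
$$\delta=\frac{\rho}{32n},\qquad h(\lambda)=\frac{\rho\delta}2\Big(H(\lambda)+2\big(n+1-\iota(\lambda)\big)\Big).$$
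The function $h$ is continuous, and $0\le h\le2n\rho\delta=(\rho/4)^2$. For $1\le k\le n+1$ define the compact set
$$C_k=\Big\{\sum_i\lambda_iu_i+w\ :\ \lambda\text{ is supported on }\{1,\dots,k\},\ \ \|w\|^2\le h(\lambda)\Big\}.$$
It depends only on $u_1,\dots,u_k$ and has diameter at most $3$.

**Lemma 4.** *Each $C_k$ is $(\delta/18)$-strongly convex.*

*Proof.* Take $x,x'\in C_k$ with representations $(\lambda,w)$ and $(\lambda',w')$. Let bars denote convex combinations with weights $\gamma,1-\gamma$, and put $\omega=\gamma(1-\gamma)/2$.

Since $\lambda_j=2\pi_j-\pi_{j-1}$, with $\pi_0=0$, we have $\|\lambda-\lambda'\|_1\le3\|\pi-\pi'\|_1$. By Pinsker's inequality, entropy is $1$-strongly concave in $\ell_1$. So $H$ is $\frac19$-strongly concave in $\ell_1$. With (N1) and $\|x-x'\|\le\|\lambda-\lambda'\|_1+\|w-w'\|$, this gives
$$h(\bar\lambda)-\|\bar w\|^2\ge\omega\Big(\frac{\rho\delta}{18}\|\lambda-\lambda'\|_1^2+2\sigma\|w-w'\|^2\Big)\ge\omega\frac{\rho\delta}{36}\|x-x'\|^2 .$$
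As $\sqrt{h(\bar\lambda)}+\|\bar w\|\le\rho/2$, we get $\sqrt{h(\bar\lambda)}-\|\bar w\|\ge\omega\frac\delta{18}\|x-x'\|^2$. The ball of this radius around $\bar x$ lies in $C_k$. ∎

**Lemma 5.** *Let $k\le n$, and suppose $|y\cdot u_i|<\frac\delta2\|y\|_*$ for all $i\ge k$. Then $y$ has the same unique minimizer over $C_k$, $C_n$ and $C_{n+1}$.*

*Proof.* Uniqueness follows from Lemmas 1 and 4. For fixed $\lambda$, the least value of $y\cdot x$ is
$$V(\lambda)=\sum_i\lambda_i\,y\cdot u_i-\|y\|_*\sqrt{h(\lambda)} .$$
Suppose $\lambda$ has mass $s>0$ on indices greater than $k$. Move this mass to index $k$, obtaining $\lambda'$. It suffices to show that $V(\lambda')<V(\lambda)$.

We have $\pi'_j=\pi_j$ for $j<k$, and $\pi'_j=2^{k-j}\pi'_k>0$ for $j\ge k$. The two distributions have equal mass on $\{j\ge k\}$. By Gibbs' inequality,
$$H(\lambda)\le-\sum_j\pi_j\log_2\pi'_j=H(\lambda')+\sum_{j\ge k}j(\pi_j-\pi'_j)=H(\lambda')+\iota(\lambda)-\iota(\lambda').$$
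Since $\iota(\lambda)-\iota(\lambda')\ge s$, it follows that $h(\lambda')-h(\lambda)\ge\rho\delta s/2$. Hence $\sqrt{h(\lambda')}-\sqrt{h(\lambda)}\ge\delta s$. The first term of $V$ increases by less than $\delta s\|y\|_*$, so $V$ strictly decreases. ∎

To keep the diameter from shrinking with $n$, we add a fixed spindle,
$$Z=\{se_0+w:\ s\in[0,1],\ \|w\|\le r(s)\},\qquad r(s)=s(1-s)/4 .$$

**Lemma 6.** *The set $Z$ contains $0$, has diameter $1$, and is $(\sigma/6)$-strongly convex.*

*Proof.* The first two claims follow from $0,e_0\in Z$ and $r(s)\le\min\{s,1-s\}$. For the third, take two points with representations $(s,w)$ and $(s',w')$, and use the notation of Lemma 4. Let $\bar r=\gamma r(s)+(1-\gamma)r(s')$, so that $r(\bar s)=\bar r+\frac\omega2(s-s')^2$. Since $\|\bar w\|\le\bar r\le1/16$, (8) gives
$$\bar r-\|\bar w\|\ge\bar r^2-\|\bar w\|^2\ge2\omega\sigma\|w-w'\|^2-2\omega\big(r(s)-r(s')\big)^2 .$$
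The function $r$ is $\frac14$-Lipschitz. Therefore
$$r(\bar s)-\|\bar w\|\ge\omega\big(\tfrac38(s-s')^2+2\sigma\|w-w'\|^2\big)\ge\omega\tfrac\sigma6\big(|s-s'|+\|w-w'\|\big)^2 .\qquad∎$$

### 5.2 Proof of Proposition 1

Let $\xi=\min\{D/6,\delta/(36\alpha)\}$ and consider
$$\mathcal K^-=\xi C_n+D'Z,\qquad\mathcal K^+=\xi C_{n+1}+D'Z .$$
Each summand is $2\alpha$-strongly convex. Adding the balls of Definition 1 shows that both sums are $\alpha$-strongly convex. Their diameters lie in $[D',D]$. Both oracles answer the zero query with $\xi u_1$.

*No output solves both instances.* Since $0\in\mathcal K^+$, the minimum of $f$ over $\mathcal K^+$ is zero. Let $g=u_1+\dots+u_n+e_0/\rho$. Then $\|g\|_*\le2/\rho$ and $|g|^2\le3n$. It follows that $g\cdot x\ge1/2$ on $C_n$ and $g\cdot x\ge0$ on $Z$. Hence
$$f(x)\ge\epsilon_0:=\frac{\beta\xi^2}{24n}\quad\text{for all }x\in\mathcal K^- .$$
So a point that is feasible for $\mathcal K^-$ has error at least $\epsilon_0$ for $\mathcal K^+$.

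*The instances are hard to distinguish.* Draw $u_1,\dots,u_n$ uniformly without replacement. Consider the auxiliary execution in which the $k$th query $y_k$ is answered over $\xi C_k+D'Z$, with the same convention for zero queries. There $y_k$ depends only on $u_1,\dots,u_{k-1}$ and the algorithm's random seed. Given these, each $u_i$ with $k\le i\le n$ is uniform over more than $m-n$ vectors.

If $y_k\ne0$, then by (N3) at most $n(2/\delta)^q$ of these vectors violate the hypothesis of Lemma 5. By a union bound, the hypothesis holds for all nonzero queries, except with probability at most $n^3(2/\delta)^q/(m-n)$. This is at most $1/10$ for large $m$.

The minimizer over a Minkowski sum is the sum of the minimizers. So with probability at least $9/10$, the executions on $\mathcal K^-$ and $\mathcal K^+$ both coincide with the auxiliary one. The two probabilities of returning a feasible point with error below $\epsilon_0$ therefore sum to at most $11/10$. By averaging, some fixed instance has success probability at most $11/20<2/3$. Finally, $\epsilon_0$ has the claimed order. ∎

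## 6. Examples of Norms

### 6.1 $\ell_p$, Schatten and Group Norms

We now prove Theorem 3. The $\ell_p$ and Schatten $p$-norms are $(p,1)$-smooth; these are the inequalities of Clarkson [2] and McCarthy [14].

The group norm $\|X\|=(\sum_i\|X_i\|_s^r)^{1/r}$, where $X_i$ are the rows of $X$, is $(p,1)$-smooth for $p=\min\{r,s\}$. To see this, let $\mathbb E$ denote the average over a sign. Clarkson's second inequality [2] states that, for $s\in(1,2]$ and $s'=s/(s-1)$,
$$(\mathbb E\|x\pm y\|_s^{s'})^{1/s'}\le(\|x\|_s^s+\|y\|_s^s)^{1/s}.$$
Since $p\le r\le s'$ and $p\le s$, we obtain
$$(\mathbb E\|X\pm Y\|^p)^{1/p}\le\Big(\sum_i\mathbb E\|X_i\pm Y_i\|_s^r\Big)^{1/r}\le\Big(\sum_i(\|X_i\|_s^p+\|Y_i\|_s^p)^{r/p}\Big)^{1/r}\le(\|X\|^p+\|Y\|^p)^{1/p},$$
where the last step is Minkowski's inequality. The upper bound now follows from Theorems 1 and 2.

For the lower bound, take $n=t$. All three norms dominate the Euclidean norm and satisfy (8) with $\sigma=(p-1)/2$ [6, Lemmas 4, 6 and 10, and the proof of Lemma 8]. So (N1) holds.

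Let the $e_i$ be coordinate vectors for $\ell_p$, and diagonal matrix units for the Schatten norm. For the group norm, use matrix units in one row if $p=s$ and in one column otherwise. In each case the norm on their span is $\ell_p$, and the orthogonal projection onto the span is a contraction. Hence (N2) and (N3) hold with $q=p/(p-1)$ and $\rho=n^{-1/q}$. Since $3+2/q=5-2/p$, Proposition 1 completes the proof. ∎

### 6.2 A Worst-Case Norm

It remains to prove the lower bound in Theorem 4. Let $n=t$ and $\chi=\min\{n,\kappa\}$. On $\mathbb R^{m+1}$ define
$$\|x\|_\circ=\max\{y\cdot x:\ \|y\|_\infty\le1,\ |y|\le\sqrt\chi\},\qquad\|x\|^2=\tfrac12\|x\|_\circ^2+\tfrac12|x|^2 .$$
Then $|x|\le\|x\|\le\sqrt\chi\,|x|$, and the coordinate vectors have norm one. Thus $\frac\beta2|x|^2$ is $\beta$-smooth and $(\beta/\kappa)$-strongly convex.

The Euclidean term gives (N1) with $\sigma=1/(2\chi)$. The bound $|y|\le\sqrt\chi\,\|y\|_*$ gives (N3) with $q=2$. A sum of $n$ distinct coordinate vectors, multiplied by $\sqrt{\chi/n}$, is an admissible $y$ in the definition of $\|\cdot\|_\circ$. This gives (N2) with $\rho^2=\chi/(2n)$. Proposition 1 yields
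$$\Omega\Big(\min\Big\{\frac{\beta D^2}{t},\ \frac{\beta\min\{t,\kappa\}}{\alpha^2t^4}\Big\}\Big).\qquad∎$$

## 7. Conclusions and Open Problems

We have shown that over a strongly convex set, smooth convex minimization admits the rate $1/t^3$ in every norm and the rate $1/t^{5-2/p}$ in $\ell_p$, Schatten and group norms. None of these rates can be improved. In the worst-case norm, strong convexity of the objective helps only once $t$ exceeds the condition number.

Several questions remain. Our hard instances have dimension much larger than $t$. What is the optimal rate in $\ell_p$ when the two are comparable?

Theorem 4 treats $D$ as an upper bound, and its hard sets may shrink with $t$, unlike those of Theorem 3. What is the worst exponent over all norms when the product of $\alpha$ and the true diameter is fixed?

Finally, Algorithm 2 needs to know $\alpha$, $\beta$ and the smoothness of the norm. It would be useful to have a method that adapts to all three.

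## References

[1] J. Abernethy, K. A. Lai, K. Y. Levy and J.-K. Wang. Faster rates for convex-concave games. COLT, 2018.

[2] J. A. Clarkson. Uniformly convex spaces. *Trans. Amer. Math. Soc.* 40, 1936.

[3] O. Devolder, F. Glineur and Yu. Nesterov. First-order methods of smooth convex optimization with inexact oracle. *Math. Program.* 146, 2014.

[4] J. Diakonikolas and C. Guzmán. Lower bounds for parallel and randomized convex optimization. *JMLR* 21, 2020.

[5] M. Frank and P. Wolfe. An algorithm for quadratic programming. *Naval Res. Logist. Quart.* 3, 1956.

[6] D. Garber and E. Hazan. Faster rates for the Frank-Wolfe method over strongly-convex sets. ICML, 2015. arXiv:1406.1305.

[7] B. Grimmer and N. Liu. Lower bounds for linear minimization oracle methods optimizing over strongly convex sets. arXiv:2602.22608v3, 2026.

[8] C. Guzmán and A. Nemirovski. On lower complexity bounds for large-scale smooth convex optimization. *J. Complexity* 31, 2015.

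[9] J. Halbey, D. Deza, M. Zimmer, C. Roux, B. Stellato and S. Pokutta. Lower bounds for Frank-Wolfe on strongly convex sets. arXiv:2602.04378, 2026.

[10] R. Huang, T. Lattimore, A. György and Cs. Szepesvári. Following the leader and fast rates in online linear prediction: curved constraint sets and other regularities. *JMLR* 18, 2017.

[11] M. Jaggi. Revisiting Frank-Wolfe: projection-free sparse convex optimization. ICML, 2013.

[12] G. Lan. The complexity of large-scale convex programming under a linear optimization oracle. arXiv:1309.5550, 2013.

[13] E. S. Levitin and B. T. Polyak. Constrained minimization methods. *USSR Comput. Math. Math. Phys.* 6, 1966.

[14] C. A. McCarthy. $c_p$. *Israel J. Math.* 5, 1967.

[15] M. Molinaro. Curvature of feasible sets in offline and online optimization. arXiv:2002.03213, 2020.

[16] A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.

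[17] Yu. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.

[18] S. Pokutta. Lower bounds for randomized linear-oracle optimization over strongly convex sets. arXiv:2610.13590, 2026.

[19] S. Pokutta. The optimal $T^{-4}$ rate for linear-oracle optimization over strongly convex sets. arXiv:2612.16902, 2026.

## Appendix A. Proof of Theorem 5

We stop once $\Delta\le\epsilon$. There are $\tilde O(1)$ rounds, each containing $\tilde O(1)$ runs of length $N=\tilde O(X^{1/3})$. Every loop below has a prescribed maximum length, so the cost bounds hold in every round. Accuracy is needed only in rounds with $f^*\le\ell_0$. Computations that involve only the norm and stored gradients are not counted.

### A.1 Approximate Tangents

Fix a run on $F=F_j$ and put
$$R=R_j,\qquad\zeta=\frac1{96N},\qquad r=2R+\frac2{\alpha N},\qquad\Lambda=\frac\beta\eta .$$
Since $N\le2n_j^b$, we have $r=O(S^2/(\alpha N))$. Hence $\Lambda r^2=\tilde O(X/N^2)$.

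Let $z$ satisfy $F(z)\le(r/R)^p$. We compute a $\zeta$-tangent at $z$, and an upper bound on $F(z)$ accurate to $\zeta$, by an estimate sequence argument [17].

Write $P(u)=(f(u)-\ell_j)_+/\eta$ and $\psi(u)=\|z-u\|^p/R^p$. Let $P_w$ be obtained from $P$ by replacing $f$ with its linearization at $w$. Then $P_w$ is convex and
$$0\le P_w\le P\le P_w+\tfrac\Lambda2\|\cdot-w\|^2 .$$
Let $\mathbb B$ be the ball of radius $r$ around $z$, and let $s_k$ denote a minimizer of $Q_k+\psi$ over $\mathbb B$. Start from $Q_0=P_z$ and $u_0=s_0$, and iterate
$$w_k=(1-\theta_k)u_k+\theta_ks_k,\qquad Q_{k+1}=(1-\theta_k)Q_k+\theta_kP_{w_k},\qquad u_{k+1}=(1-\theta_k)u_k+\theta_ks_{k+1}.$$
The gap $G_k=(P+\psi)(u_k)-(Q_k+\psi)(s_k)$ satisfies $G_0\le\Lambda r^2/2$. Suppose $\psi$ is $m$-strongly convex on $\mathbb B$, with $m\ge0$, and put $d=\|s_{k+1}-s_k\|$. Then
$$\begin{aligned}(P+\psi)(u_{k+1})&\le(1-\theta_k)(P+\psi)(u_k)+\theta_k(P_{w_k}+\psi)(s_{k+1})+\tfrac\Lambda2\theta_k^2d^2,\\(Q_{k+1}+\psi)(s_{k+1})&\ge(1-\theta_k)\big[(Q_k+\psi)(s_k)+\tfrac m2d^2\big]+\theta_k(P_{w_k}+\psi)(s_{k+1}).\end{aligned}$$
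Subtracting gives
$$G_{k+1}\le(1-\theta_k)G_k+\tfrac12\big(\Lambda\theta_k^2-(1-\theta_k)m\big)d^2 .$$

In a general norm, take $m=0$ and $\theta_k=2/(k+2)$. Since $d\le2r$, induction gives $G_k\le8\Lambda r^2/(k+2)$. So $G_k\le\zeta$ after $\tilde O(1+X/N)$ iterations.

If $p>1$ and (8) holds, note that $s\mapsto s^p-\frac12p(p-1)r^{p-2}s^2$ is convex and nondecreasing on $[0,r]$. Its composition with the norm is therefore convex, and since $r\ge R$ we may take $m=(p-1)\sigma/r^2$. Choose a constant $\theta\in(0,1)$ with $\Lambda\theta^2=(1-\theta)m$. Then $G_k\le(1-\theta)^kG_0$, so $G_k\le\zeta$ after $\tilde O(1+\sqrt X/N)$ iterations.

Finally, define $\hat F(z')=\min_{u\in\mathbf E}\{Q_k(u)+\|z'-u\|^p/R^p\}$, a convex minorant of $F$. Because $Q_k\ge0$ and $\hat F(z)\le(r/R)^p$, the minimum for $z'=z$ is attained in $\mathbb B$. Therefore
$$\hat F(z)\le F(z)\le(P+\psi)(u_k)\le\hat F(z)+\zeta .$$
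Any tangent of $\hat F$ at $z$ is thus a $\zeta$-tangent of $F$, and $(P+\psi)(u_k)$ is the required upper bound.

### A.2 Replacing the Line Search

For $y\in[x_t,c]$, let $a^y$ be the tangent or $\zeta$-tangent computed at $\phi_t(y)$. Call $y$ *falling* if $a^y(c)<a^y(x_t)$, and *rising* otherwise. If $x_t$ is rising or $c$ is falling, that endpoint satisfies (1), and we use it. Otherwise, bisection finds a falling point $y'$ and a rising point $y''$ as close together as desired. Take $y_t=y'$, and let $a_t$ be the convex combination of $a^{y'}$ and $a^{y''}$ that is constant on $[x_t,c]$. Then $a_t\le F$ and (1) holds.

For $F=F_j$, Lemma 3 and $(s+s')^p\le2s^p+2s'^p$ give
$$F_j(w)\le a_t(w)+4(S\|w-z_t\|/R)^p+4(S\|y'-y''\|/R)^p+2\zeta .$$
This implies (7) once the third term is at most $1/(48N)$. For $F=f$, exact tangents give (2) with $L=2\beta$ and $\delta=\beta\|y'-y''\|^2$, and we need $\delta\le\Delta/(48N)$. In both cases $\tilde O(1)$ bisection steps suffice.

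### A.3 Completing the Proof

In a run on $F_j$ we have $x_0=y_0=c$. At each of $x_0,x_1,\dots,x_N$ we compute the upper bound of Section A.1, and we return the first point whose bound is at most $4/5$. If there is none, we return $c$.

Suppose $f^*\le\ell_0$ and (6) holds. We check by induction on $t$ that Section A.1 applies at every point where it is used. We have $F_j(c)\le1$. If the earlier steps were accurate and the earlier iterates were not good, then (4) gives $F_j(x_t)\le2$. So $F_j\le2$ on $[x_t,c]$.

By Minkowski's inequality, $F_j^{1/p}$ is a minimum of $(1/R)$-Lipschitz functions. Also $\|\phi_t(y)-y\|\le2/(\alpha N)$. Hence $F_j\le(r/R)^p$ at $x_t$ and at every point $\phi_t(y)$ with $y\in[x_t,c]$. If the run does not stop at $x_t$, then $F_j(x_t)>4/5-\zeta>3/4$, so $x_t$ is not good and the induction continues.

By Lemma 2 the run stops, and $F_j(c_{j+1})\le4/5$. This is all that the proof of Theorem 2 requires of it. The run on $f$ satisfies the hypotheses used in that proof, and never increases $f$.

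Each run computes $\tilde O(N)$ tangents. Its cost is therefore $\tilde O(N+X)$ evaluations in a general norm, and $\tilde O(N+\sqrt X)$ when $p>1$ and (8) holds. Since $N=\tilde O(X^{1/3})$ and there are $\tilde O(1)$ runs, the theorem follows. ∎
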